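# Position-momentum correlations and the largest number of fringes in matter-wave interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many interference fringes are compatible with given position-momentum correlations. For every pure or mixed state with finite variances, a pattern with an effective number $N$ of fringes, each of visibility at least $V$, obeys
$$\sigma_{xx}^2\sigma_{pp}^2-\sigma_{xp}^2\ \ge\ \hbar^2\left[\frac{2}{\pi e}\,N^2\arcsin^2V-\frac34\right].$$
The coefficient of $N^2$ is optimal for every $V$. At full visibility, a focused Gaussian double slit comes within $O(1/N)$ of a fringe of the best possible state. For Gaussian slits we also obtain the exact relation between correlations and fringes, which had been studied numerically.

## I. Introduction

Interference of massive particles has been observed with electrons, neutrons, atoms and large molecules [1]. In designing such an experiment one wants many fringes with high contrast, and it is useful to know which properties of the state limit them.

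One candidate is the position-momentum correlation $\sigma_{xp}$, whose effect on multislit patterns was pointed out by Glionna et al. [2]. Neto, da Paz and Cabral [3] studied a Gaussian packet crossing two Gaussian slits. They found numerically that the fringes are poorest when $\sigma_{xp}$ is near its maximum. They also suggested that a state with covariance determinant $D_C=\sigma_{xx}^2\sigma_{pp}^2-\sigma_{xp}^2$ close to $\hbar^2/4$ would give many more fringes. The model was later extended to initially correlated packets [4–6], and Lustosa, Dieguez and da Paz [5] found numerically that the best fringes occur near a minimum of $\sigma_{xp}$. All these studies use Gaussian sources and slits.

General constraints of other kinds are known. Hilgevoord and Uffink bounded the fine structure of a wave function by the spread of its Fourier transform [7]. Uncertainty relations for periodic multislit arrangements are given in Ref. [8], and Zurek estimated the scale of interference structures from the phase-space area of the state [9]. The Fisher information of the intensity strengthens the Heisenberg and Robertson-Schrödinger relations [10–12]. To our knowledge, the largest number of fringes of given visibility allowed by a covariance matrix has not been determined.

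In this work we determine it in the many-fringe limit, and we prove a bound valid for any number of fringes. No assumption is made on the source, the number or shape of the slits, the purity of the state or the spacing of the fringes, apart from finite variances.

In section II we describe the Gaussian model and define the number of fringes of an arbitrary pattern. In section III we relate correlations and fringes exactly within that model. In section IV we prove the general uncertainty relation. In section V we show that it is sharp and apply it to neutrons.

## II. Double-Slit Experiment

We use the model of Refs. [3,5]. A particle of mass $m$ starts in the state $\exp[-(1-i\gamma)x^2/2\sigma_0^2]$ and flies for a time $t$. It then crosses two slits with transmissions $\exp[-(x\pm d/2)^2/2\beta^2]$ and flies for a time $\tau$ to the screen. Reference [3] is the case $\gamma=0$.

Put $\tau_0=m\sigma_0^2/\hbar$ and $g=1+\gamma^2$. The packet arriving at the slits is $\exp[-(1-iU)x^2/2b^2]$, with
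$$U=\gamma+g\,t/\tau_0,\qquad b^2=\sigma_0^2(1+U^2)/g .$$
Its position-momentum correlation is $\hbar U/2$. We define
$$P=\frac1{b^2}+\frac1{\beta^2},\quad \chi=\frac U{b^2},\quad \omega=\frac m{\hbar\tau},\quad S=\frac{d^2}{4\beta^4P},\quad \mathcal R=\frac{\chi+\omega}{P}.$$
Just behind the slits the state is
$$\psi\propto e^{i\chi x^2/2}\,e^{-Px^2/2}\cosh(\sqrt{SP}\,x).\tag{1}$$
Integration against the free propagator gives, on the screen,
$$\psi\propto e^{i\omega x^2/2}\,e^{-(1+i\mathcal R)x^2/2B^2}\cos[(1+i\mathcal R)\Delta x],$$
where $B^2=P(1+\mathcal R^2)/\omega^2$ and $\Delta^2B^2=S/(1+\mathcal R^2)$. The intensity is therefore
$$I(x)\propto e^{-x^2/B^2}\left[\cosh(2\mathcal R\Delta x)+\cos(2\Delta x)\right].\tag{2}$$
This is the pattern of Ref. [3], with packet separation $D=2\mathcal R\Delta B^2$.

In Ref. [3] the fringes are counted by the index $\nu=0.264/|\mathcal R|$ of Ref. [13]. This index is defined only for patterns of the form (2). It also ignores brightness: at $\mathcal R=0$ it is infinite even if almost all particles fall in one fringe. We need a count that applies to any pattern.

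Let $I(x)$ be a continuous normalized intensity that vanishes at infinity. Cut the line at any locally finite set of points, and call the resulting intervals $C_j$ fringes. The usual choice is to cut at the minima, but our bound holds for every choice.

Let $I_j^{\max}$ be the maximum of $I$ on $C_j$. Let $I_j^{\min}$ be the larger of its values at the two ends of $C_j$, with $I(\pm\infty)=0$. The weight and the Michelson visibility of the fringe are
$$w_j=\int_{C_j}I\,dx,\qquad V_j=\frac{I_j^{\max}-I_j^{\min}}{I_j^{\max}+I_j^{\min}} .$$
Fringes of zero weight are omitted. We define the effective number of fringes and the mean visibility angle by
$$N=\exp\Big(-\sum_jw_j\ln w_j\Big),\qquad \bar\vartheta=\prod_j\vartheta_j^{\,w_j},\qquad \vartheta_j=\arcsin V_j .\tag{3}$$
For $n$ equally bright fringes $N=n$. The other common counts, $1/\sum_jw_j^2$ and $1/\max_jw_j$, never exceed $N$, so our upper bounds apply to them too. If every $V_j\ge V$, then $\bar\vartheta\ge\arcsin V$.

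## III. Wavefront Curvature and Position-Momentum Correlations

We first compute the covariance matrix of the Gaussian model. The real factor in Eq. (1) has zero means, no correlation, and second moments $\langle x^2\rangle=A_+/P$ and $\langle p^2\rangle=\hbar^2PA_-$, where
$$A_\pm=\frac12\pm\frac{S}{1+e^{\mp S}} .$$
The quadratic phase maps $p$ to $p+\hbar\chi x$, and the flight maps $x$ to $x+p/\hbar\omega$. Both maps preserve the determinant. With $\eta=\omega/P$ we obtain, on the screen,
$$\sigma_{xp}=\frac\hbar\eta\left[A_-+A_+\mathcal R(\mathcal R-\eta)\right],\tag{4}$$
$$\frac{D_C}{\hbar^2}=A_+A_-=\frac14+\frac S2\tanh\frac S2-\frac{S^2}{4\cosh^2(S/2)}\ \le\ \frac14+\frac S2 .\tag{5}$$

Equation (4) is the exact form of the connection observed in Ref. [3]. Fix the slits, the width $b$ and the time $\tau$, so that $\eta$ and $A_\pm$ are fixed. If the incoming beam is not converging, then $\chi\ge0$, hence $\mathcal R\ge\eta$, and
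$$\frac{0.264}{\nu}=\mathcal R=\frac\eta2+\sqrt{\frac{\eta^2}4+\frac{\eta\,\sigma_{xp}/\hbar-A_-}{A_+}} .$$
Thus $\nu$ decreases strictly with $\sigma_{xp}$. So does the overlap of the two normalized single-slit waves,
$$\int|\psi_1\psi_2|\,dx=e^{-D^2/4B^2}=\exp\left[-\frac{S\mathcal R^2}{1+\mathcal R^2}\right].$$

When $t$ is varied, $b$ changes as well. With $\kappa=\beta^2/\sigma_0^2$ and $s=\tau/\tau_0$ we have
$$\mathcal R=\frac\kappa s\,\frac{1+U^2+gsU}{1+U^2+g\kappa}.\tag{6}$$
The derivative with respect to $U$ has the sign of $s(1+g\kappa)+2\kappa U-sU^2$. For $\gamma=0$ the index $\nu$ is therefore smallest at
$$\frac{t_*}{\tau_0}=\frac\kappa s+\sqrt{\frac{\kappa^2}{s^2}+1+\kappa}.\tag{7}$$
For $\kappa=1$ this equals $1.47$ at $s=18$ and $2$ at $s=2$. The maxima of $\sigma_{xp}$ tabulated in Ref. [3] lie at $1.42$ and $1.57$, so their coincidence with the fewest fringes is only approximate.

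All fringes in Eq. (2) have full visibility when $\mathcal R=0$. This means $\chi=-\omega$, a beam converging on the screen, which can be produced with a lens as in Bartell's proposal [14]. By Eq. (6) a correlated source achieves it when $1+U^2+gsU=0$. For $\gamma=-1$ and $s=18$ this gives $t=0.486\,\tau_0$, which accounts for the value $0.49\,\tau_0$ found numerically in Ref. [5].

## IV. Uncertainty Relation for Fringes

We now leave the Gaussian model and consider an arbitrary density operator.

**Theorem 1.** *For every state with finite $\sigma_{xx}$ and $\sigma_{pp}$, and every division of its intensity into fringes,*
$$\frac{D_C}{\hbar^2}+\frac34\ \ge\ \frac2{\pi e}\,N^2\,\bar\vartheta^{\,2}\,e^{2K}.\tag{8}$$
*Here $K=\sum_jw_j\ln(w_j/q_j)\ge0$, and $q_j$ is the probability of $C_j$ under the Gaussian with the same mean and variance as $I$. In particular, if every fringe has visibility at least $V>0$,*
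$$N\le\frac{\sqrt{\pi e/2}}{\arcsin V}\,\sqrt{\frac{\sigma_{xx}^2\sigma_{pp}^2-\sigma_{xp}^2}{\hbar^2}+\frac34}\ .\tag{9}$$

The right side of Eq. (8) is read as zero if $\bar\vartheta=0$.

The proof uses the classical Liouville transformation to map the screen onto a finite interval. This transformation changes the contrast of each fringe, so we need a version of Wirtinger's inequality that tolerates the change. Its arcsine is analogous to the one in the Mandelstam-Tamm bound [15].

**Lemma.** *Let $0<\vartheta\le\pi/2$ and $\epsilon=\tan(\pi/4-\vartheta/2)$, so that $\epsilon^2=(1-\sin\vartheta)/(1+\sin\vartheta)$. Let $v$ be a real absolutely continuous function on $[0,2]$ with square-integrable derivative. Suppose that for some $\xi\in(0,2)$, with $\zeta=2-\xi$,*
$$\zeta\,v(0)^2+\xi\,v(2)^2\le2\epsilon^2v(\xi)^2 .\tag{10}$$
*Then $\int_0^2v'^2\,dy\ge\vartheta^2\int_0^2v^2\,dy$.*

*Proof.* For $\vartheta=\pi/2$ the function vanishes at both ends, and the claim is Wirtinger's inequality.

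Let $\vartheta<\pi/2$ and put $a(z)=\arctan(\epsilon z)+\vartheta z$. This function is increasing and concave, with $a(0)=0$ and $a(1)=\pi/4+\vartheta/2$. Hence $0<a(z)<2a(1)<\pi$ for $0<z<2$.

It follows that $k(y)=\vartheta\cot[\arctan(\epsilon\xi)+\vartheta y]$ is regular on $[0,\xi]$. It satisfies $k'+k^2=-\vartheta^2$. Expanding $\int_0^\xi(v'-kv)^2dy\ge0$ and integrating by parts gives
$$\int_0^\xi(v'^2-\vartheta^2v^2)\,dy\ge\vartheta\left[v(\xi)^2\cot a(\xi)-\frac{v(0)^2}{\epsilon\xi}\right].$$
By reflection, the same inequality holds on $[\xi,2]$, with $a(\zeta)$ in the cotangent and $v(2)^2/\epsilon\zeta$ as the last term. Adding the two and using Eq. (10), we find
$$\int_0^2(v'^2-\vartheta^2v^2)\,dy\ge\frac{\vartheta\,v(\xi)^2}{\xi\zeta}\,[T(\xi)-2\epsilon],\qquad T(\xi)=\xi\zeta\,[\cot a(\xi)+\cot a(\zeta)].$$
Since $T(1)=2\cot a(1)=2\epsilon$, it remains to show that $T$ is smallest at $\xi=1$.

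The angle $a(z)$ is the argument of $Z(z)=(1+i\epsilon z)e^{i\vartheta z}$. Therefore
$$T(\xi)=\frac{\operatorname{Im}[Z(\xi)Z(\zeta)]}{f(\xi)f(\zeta)}=\frac{(1-\epsilon^2\xi\zeta)\sin2\vartheta+2\epsilon\cos2\vartheta}{f(\xi)f(\zeta)},$$
where
$$f(z)=\frac{\operatorname{Im}Z(z)}z=\frac{\sin\vartheta z}{z}\,(1+\epsilon z\cot\vartheta z)>0\qquad(0<z<2).$$
Because $\xi\zeta\le1$ and $\sin2\vartheta>0$, the numerator is smallest at $\xi=1$. It is positive there, since $T(1)>0$.

For the denominator, note that on $(0,\pi)$
$$\Big(\ln\frac{\sin z}z\Big)''=\frac1{z^2}-\frac1{\sin^2z}<0,\qquad (z\cot z)''=\frac{2(z\cot z-1)}{\sin^2z}<0 .$$
The first factor of $f$ is thus log-concave, and the second is positive and concave. So $f$ is log-concave and $f(\xi)f(\zeta)\le f(1)^2$. Hence $T(\xi)\ge T(1)$. ∎

*Proof of Theorem 1.* By a translation and a boost we may assume $\langle x\rangle=\langle p\rangle=0$. Write $\sigma=\sigma_{xx}$ and $u=\sqrt I$.

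*Step 1: removing the correlated part of the momentum.* This step is the known Fisher-information bound [11,12], which we derive for mixed states. Write the density operator as $\sum_n|\psi_n\rangle\langle\psi_n|$, with unnormalized $\psi_n$. Put $\lambda=\sigma_{xp}/\sigma^2$ and $\varphi_n=e^{-i\lambda x^2/2\hbar}\psi_n$.

Then $u(x)$ is the norm of the sequence $(\varphi_n(x))_n$. The triangle inequality gives $u'^2\le\sum_n|\varphi_n'|^2$ almost everywhere, so
$$\hbar^2\int u'^2dx\le\langle(p-\lambda x)^2\rangle=\frac{D_C}{\sigma^2}.\tag{11}$$
In particular, $u$ is continuous and vanishes at infinity.

*Step 2: changing the coordinate.* Let
$$G(x)=\frac{e^{-x^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},\qquad y=\int_{-\infty}^xG\,dx',\qquad v=u\sqrt G .$$
The fringe $C_j$ becomes a subinterval of $(0,1)$ of length $q_j$. Using $\int xuu'dx=-1/2$ and $\int x^2u^2dx=\sigma^2$, we get
$$\int_0^1\Big(\frac{dv}{dy}\Big)^2dy=\int\Big(u'-\frac{xu}{2\sigma^2}\Big)^2dx=\int u'^2dx+\frac3{4\sigma^2}.\tag{12}$$
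Moreover, $dG/dy=-x/\sigma^2$ is decreasing. So $G$ is a concave function of $y$ on $[0,1]$, and it vanishes at both ends.

*Step 3: one fringe.* If $V_j>0$, the maximum of $I$ on $C_j$ is attained at an interior point. Map the $y$ interval of the fringe linearly onto $[0,2]$, and let $\xi$ be the image of that point.

At both ends $I\le\epsilon^2I_j^{\max}$, where $\epsilon^2=(1-V_j)/(1+V_j)$. Concavity of $G$, now regarded as a function on $[0,2]$, gives
$$\zeta v(0)^2+\xi v(2)^2\le\epsilon^2I_j^{\max}\,[\zeta G(0)+\xi G(2)]\le2\epsilon^2I_j^{\max}G(\xi)=2\epsilon^2v(\xi)^2 .$$
This is condition (10). The Lemma, scaled back to length $q_j$, yields
$$\int_{C_j}\Big(\frac{dv}{dy}\Big)^2dy\ge\frac{4\vartheta_j^2}{q_j^2}\int_{C_j}v^2dy=\frac{4\vartheta_j^2}{q_j^2}\int_{C_j}I\,G^2dx .\tag{13}$$
For $V_j=0$ this inequality is trivial.

*Step 4: summing the fringes.* Equations (11)–(13) give
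$$\frac1{\sigma^2}\Big(\frac{D_C}{\hbar^2}+\frac34\Big)\ge\Big\langle\frac{4\vartheta_j^2G^2}{q_j^2}\Big\rangle .$$
The average is taken with the density $I(x)$, and $j$ labels the fringe containing $x$. We may assume $\bar\vartheta>0$. By Jensen's inequality, the average is at least the exponential of the average logarithm. The three contributions are
$$\langle\ln\vartheta_j\rangle=\ln\bar\vartheta,\qquad\langle\ln G^2\rangle=-\ln(2\pi e\sigma^2),\qquad-\langle\ln q_j\rangle=\ln N+K .$$
Substitution gives Eq. (8). Finally, $K\ge0$ because it is a relative entropy, and Eq. (9) follows. ∎

Free flight, uniform gravity and ideal lenses all conserve $D_C$. The state just behind the slits therefore sets one limit for every screen position and every arrangement of such lenses. The factor $e^{2K}$ shows in addition that a pattern can approach this limit only if its fringe weights follow a single Gaussian.

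It is instructive to compare with what standard tools give when $V=1$. Stam's inequality [10] states that $\int u'^2dx\ge(\pi e/2)e^{-2h}$ for a density $u^2$ of differential entropy $h$. Apply it to each normalized fringe, and use $h=\ln N+\sum_jw_jh_j$ and $e^{2h}\le2\pi e\sigma^2$. With Jensen's inequality and Eq. (11), this gives $N\le2\sqrt{D_C}/\hbar$. The argument needs completely dark minima, and for many fringes its constant is 52% above the value $\sqrt{2e/\pi}\approx1.316$ in Eq. (9).

## V. Intensity, Visibility and Optimal Patterns

Let $N_{\max}$ be the supremum of $N$ over all states with a given covariance matrix and all divisions with every $V_j\ge V$.

A dilation of $x$ changes $\sigma_{xx}$ at will, and a quadratic phase changes $\sigma_{xp}$ at will. Neither affects $D_C$, the weights or the visibilities. Hence $N_{\max}$ depends only on $D_C$ and $V$.

**Theorem 2.** *For each fixed $0<V\le1$, as $D_C/\hbar^2\to\infty$,*
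$$N_{\max}=(1+o(1))\,\frac{\sqrt{\pi e/2}}{\hbar\arcsin V}\,\sqrt{\sigma_{xx}^2\sigma_{pp}^2-\sigma_{xp}^2}\ .\tag{14}$$
*For $V=1$, the Gaussian double slit with $\mathcal R=0$ satisfies, for every $S>0$,*
$$\frac e\pi\,S\,e^{-2S/(1+e^S)}\le N^2\le N_{\max}^2\le\frac e\pi\,(S+2),\tag{15}$$
*where $N_{\max}$ refers to the same $D_C$. In particular, $N_{\max}-N=O(1/N)$.*

*Proof for $V=1$.* The last inequality in Eq. (15) follows from Eqs. (5) and (9).

For the first, set $\mathcal R=0$ and $z=\Delta x$ in Eq. (2). The normalized intensity is
$$\frac{2}{Q}\,\phi(z)\cos^2z,\qquad\phi(z)=\frac{e^{-z^2/S}}{\sqrt{\pi S}},\qquad Q=1+e^{-S}.$$
Cut at the zeros, so that every $V_j=1$. Then $w_j=\pi\phi_j/Q$, where $\phi_j$ is the average of $\phi$ over $C_j$ with the probability density $(2/\pi)\cos^2z$. Since $-\phi\ln\phi$ is concave in $\phi$,
$$\ln N=\ln\frac Q\pi-\frac\pi Q\sum_j\phi_j\ln\phi_j\ \ge\ \ln\frac Q\pi-\frac1Q\int\phi\ln\phi\;(1+\cos2z)\,dz .$$
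The Gaussian integrals needed are
$$\int\phi\cos2z\,dz=e^{-S},\qquad\int z^2\phi\,dz=\frac S2,\qquad\int z^2\phi\cos2z\,dz=\Big(\frac S2-S^2\Big)e^{-S}.$$
They give
$$\ln N\ge\ln\frac Q\pi+\frac12\ln(\pi S)+\frac12-\frac S{1+e^S}.$$
As $Q\ge1$, this proves Eq. (15). By Eq. (5), $D_C$ is continuous in $S$ and $D_C/\hbar^2=S/2+1/4+o(1)$. Equation (14) follows for $V=1$.

*Proof for $V<1$.* The upper bound is Eq. (9). For the lower bound, choose $\alpha$ with $\arcsin V<\alpha<\pi/2$. Let $W$ be the function of period 2 given by
$$W(x)=\sin\Big(\frac\pi4+\frac\alpha2-\alpha|x|\Big),\qquad|x|\le1 .$$
On this interval,
$$W^2=\tfrac12[1+\sin(\alpha-2\alpha|x|)],\qquad W'^2=\tfrac{\alpha^2}2[1-\sin(\alpha-2\alpha|x|)].$$
Thus $W^2$ has visibility $\sin\alpha$, and the period averages of $W^2$ and $W'^2$ are $1/2$ and $\alpha^2/2$.

Take $\psi\propto W\sqrt{G_M}$, where $G_M$ is the centered Gaussian density of standard deviation $M$. As $M\to\infty$, the periodic factors in the moments may be replaced by their averages. The derivative of the envelope contributes $O(1/M)$ to the norm of $\psi'$. Therefore $\sigma_{xx}/M\to1$ and $\sigma_{pp}\to\hbar\alpha$, while $\sigma_{xp}=0$ because $\psi$ is real. So $\sqrt{D_C}=(1+o(1))\hbar\alpha M$, and by continuity $D_C$ takes every sufficiently large value.

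Cut at the odd integers with $|x|\le M^{3/2}$. Within a distance 2 of any cut, $G_M$ varies by a factor $1+O(M^{-1/2})$. Each fringe, including the two unbounded ones, contains a maximum of $W$ at distance 1 from its cuts. Since $\sin\alpha>V$, all fringes have $V_j\ge V$ for large $M$.

The bounded fringe centered at $2j$ has weight $w_j=2G_M(2j)(1+o(1))$, uniformly in $j$. The two unbounded fringes have exponentially small weight. Keeping only the bounded ones,
$$\ln N\ge\sum_jw_j\Big[\ln\frac{\sqrt{2\pi}M}2+\frac{(2j)^2}{2M^2}+o(1)\Big]=\ln\Big(\sqrt{\frac{\pi e}2}\,M\Big)+o(1).$$
Hence $N\ge(1-o(1))\sqrt{\pi e/2}\,\sqrt{D_C}/\hbar\alpha$. Letting $\alpha$ decrease to $\arcsin V$ proves Eq. (14). ∎

The states used for $V<1$ have a simple optical meaning. Each is the focal-plane wave of a row of equal Gaussian slits whose amplitudes are the Fourier coefficients of $W$.

We now evaluate these formulas for the neutron parameters of Ref. [3], namely $\sigma_0=\beta=7.8\ \mu\mathrm m$ and $d=125\ \mu\mathrm m$. They give $S=64.2/(1+\beta^2/b^2)$. The table lists the two sides of Eq. (15) for two illuminations with $\mathcal R=0$.

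| Illumination | $S$ | $N$ of the double slit | $N$ of any state with the same $D_C$ and $V=1$ |
|---|---|---|---|
| Source of Ref. [5]: $\gamma=-1$, $\tau=18\tau_0$, $t=0.486\tau_0$ | 21.4 | at least 4.30 | at most 4.51 |
| Wide converging beam, $b\to\infty$ | 64.2 | at least 7.45 | at most 7.57 |

In the second case, no other source or aperture with the same determinant can gain even 2% over the double slit.

Theorem 1 also answers the suggestion of Ref. [3] that $D_C$ should be brought close to $\hbar^2/4$. For fringes weighted by the particles they receive, the opposite is true. If $D_C\le\hbar^2/2$, full visibility allows only $N<1.5$. Ten fully visible fringes require $D_C>57\hbar^2$. A converging beam helps because it makes efficient use of the available determinant.

## VI. Conclusions

The connection between position-momentum correlations and fringes, first observed numerically for Gaussian slits, has a sharp form valid for all states with finite variances. Let $c=\sigma_{xp}/\sigma_{xx}\sigma_{pp}$ be the correlation coefficient. In the many-fringe limit, the largest number of fringes of visibility $V$ is
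$$N_{\max}\simeq\sqrt{\frac{\pi e}{2}}\;\frac{\sigma_{xx}\sigma_{pp}}{\hbar}\;\frac{\sqrt{1-c^2}}{\arcsin V}.$$
At full visibility, the focused Gaussian double slit reaches this number up to a vanishing fraction of a fringe. Away from focus, Eqs. (4)–(7) describe the Gaussian model exactly.

Two limitations remain. The bound is empty for ideally hard-edged slits, for which $\sigma_{pp}$ is infinite. Also, we have not determined the best additive constant in Eq. (8). A single Gaussian packet shows that it lies between $\pi/2e-1/4\approx0.33$ and $3/4$.

## References

[1] C. Jönsson, Z. Phys. **161**, 454 (1961); A. Zeilinger et al., Rev. Mod. Phys. **60**, 1067 (1988); O. Carnal and J. Mlynek, Phys. Rev. Lett. **66**, 2689 (1991); M. Arndt et al., Nature **401**, 680 (1999).

[2] G. Glionna, A. H. Blin, B. Hiller, M. C. Nemes, M. Sampaio and A. F. R. de Toledo Piza, arXiv:quant-ph/0512076.

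[3] J. S. M. Neto, I. G. da Paz and L. A. Cabral, arXiv:1406.2408.

[4] O. de Araujo, H. Alexander, M. Sampaio and I. da Paz, arXiv:1702.06617.

[5] F. R. Lustosa, P. R. Dieguez and I. G. da Paz, arXiv:2004.13773.

[6] L. S. Marinho, P. R. Dieguez, C. H. S. Vieira and I. G. da Paz, arXiv:2401.00083.

[7] J. Hilgevoord and J. B. M. Uffink, Phys. Lett. A **95**, 474 (1983); J. B. M. Uffink and J. Hilgevoord, Found. Phys. **15**, 925 (1985).

[8] J. C. G. Biniok, P. Busch and J. Kiukas, Phys. Rev. A **90**, 022115 (2014).

[9] W. H. Zurek, Nature **412**, 712 (2001).

[10] A. J. Stam, Inf. Control **2**, 101 (1959).

[11] M. J. W. Hall, arXiv:quant-ph/0103072.

[12] Y. Bloch and E. Cohen, arXiv:2210.07732.

[13] A. Bramon, G. Garbarino and B. C. Hiesmayr, Phys. Rev. A **69**, 022112 (2004).

[14] L. S. Bartell, Phys. Rev. D **21**, 1698 (1980).

[15] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
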